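\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}

\begin{document}
\title[Quermassintegral preserving flow without h-convexity]{Quermassintegral preserving curvature flow in hyperbolic space without horospherical convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10; 53C21}
\keywords{Quermassintegral preserving flow, hyperbolic space, static convexity, Alexandrov reflection.}

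\begin{abstract}
We study quermassintegral preserving flows in hyperbolic space by positive powers of an inverse concave function $f$ of the principal curvatures. Andrews and Wei proved exponential convergence to a geodesic sphere for \emph{h-convex} initial hypersurfaces. For all of their speeds we obtain the same conclusion under a weaker hypothesis, static convexity with respect to the heart of the enclosed body. This allows all the principal curvatures at a point to be arbitrarily small. For two large classes of speeds vanishing on the boundary of the positive cone we show that strict convexity alone suffices, whichever quermassintegral is fixed. If $f$ does not vanish on the boundary, we show that strict convexity can be lost in finite time.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_0:M^n\to\HH^{n+1}$, $n\geq2$, be a smooth embedding of a closed hypersurface $M_0$ which is \emph{strictly convex}, meaning that its principal curvatures $\kappa_1\leq\cdots\leq\kappa_n$ are positive. This paper concerns the flow
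\begin{equation}\label{flow}
\left\{\begin{aligned}
\frac{\partial}{\partial t}X(x,t)&=(\phi(t)-\Psi(\WW(x,t)))\,\nu(x,t),\\
X(\cdot,0)&=X_0.
\end{aligned}\right.
\end{equation}
Here $\nu$ and $\WW$ are the outward unit normal and the Weingarten map of $M_t=X(M,t)$, and $\Psi=F^\alpha$ with $\alpha>0$. The following conditions are in force throughout.

\begin{assump}\label{assum}
$F(\WW)=f(\kappa)$ for a smooth, positive, symmetric function $f$ on the cone $\Gamma_+=\{\kappa\in\RR^n:\kappa_i>0\text{ for all }i\}$, and:
\begin{itemize}
\item[(i)] $\partial f/\partial\kappa_i>0$, $f$ is homogeneous of degree one, and $f(1,\dots,1)=1$.
\item[(ii)] $f$ is inverse concave: $f_*(x)=f(x_1^{-1},\dots,x_n^{-1})^{-1}$ is concave.
\item[(iii)] Either \textup{(a)} $f_*$ tends to zero at the boundary of $\Gamma_+$, or \textup{(b)} $\alpha=1$ and $f$ is concave.
\end{itemize}
\end{assump}

Let $E_k$ be the normalized $k$-th elementary symmetric function of $\kappa$, so that $E_0=1$ and $E_n=K$ is the Gauss curvature. For a fixed $k\in\{0,\dots,n\}$ we take
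\begin{equation}\label{phi}
\phi(t)=\frac{\int_{M_t}E_k\Psi\,d\mu_t}{\int_{M_t}E_k\,d\mu_t}.
\end{equation}
This keeps constant the quermassintegral $W_k$ of the closed region $\Omega_t$ bounded by $M_t$.

A hypersurface is \emph{h-convex} if $\kappa_1\geq1$. Two notions are needed to describe our replacement for this condition. For $p\in\HH^{n+1}$ let $r_p$ be the distance from $p$, and put
\[
\rho_p=\cosh r_p,\qquad u_p=\sinh r_p\,\langle\partial_{r_p},\nu\rangle,\qquad w_p=\frac{u_p}{\rho_p}.
\]
A hypersurface is \emph{static convex with respect to $p$} if $\kappa_1\geq w_p$ everywhere (see \cite{BW,HL}). Since $|w_p|\leq\tanh r_p<1$, an h-convex hypersurface is static convex with respect to every point.

Next, let $H$ be a totally geodesic hyperplane, $H^\pm$ the two closed half-spaces it bounds, and $R_H$ the reflection in $H$. We call $H^+$ \emph{admissible} for a convex body $\Omega$ if $R_H(\Omega\cap H^+)\subset\Omega$. The \emph{heart} of $\Omega$ is
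\[
\heartsuit(\Omega)=\bigcap\{H^-:\ H^+\text{ is admissible for }\Omega\}.
\]
This is the hyperbolic version of a set introduced in \cite{BMS,OH}. It is a nonempty subset of $\Omega$, and it lies in every hyperplane of symmetry of $\Omega$.

Finally, we call $f$ \emph{log-convex} if $\log f(e^{x_1},\dots,e^{x_n})$ is a convex function of $x\in\RR^n$, and we write
\[
f_0=\lim_{s\to0^+}f(s,1,\dots,1).
\]
Thus $f_0=0$ exactly when $f$ vanishes on $\partial\Gamma_+$. Our main result is as follows.

\begin{thm}\label{main}
Let $k\in\{0,\dots,n\}$, let $f$ and $\alpha>0$ satisfy Assumption \ref{assum}, and let $M_0\subset\HH^{n+1}$ be smooth, closed and strictly convex. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $M_0$ is static convex with respect to each point of $\heartsuit(\Omega_0)$;
\item[(B)] $f$ is log-convex and $f(s,1,\dots,1)=O(s^\theta)$ as $s\to0^+$, for some $\theta>0$;
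\item[(C)] $\alpha=1$, $f$ is concave and $f_0=0$.
\end{itemize}
Then \eqref{flow}--\eqref{phi} has a smooth strictly convex solution for all $t\in[0,\infty)$. As $t\to\infty$, $M_t$ converges smoothly and exponentially to a geodesic sphere, whose radius $r_\infty$ is given by $W_k(B_{r_\infty})=W_k(\Omega_0)$.
\end{thm}

\begin{rem}
Case (A) puts no further restriction on the speed. It holds whenever $\kappa_1\geq\tanh(\operatorname{diam}\Omega_0)$, and in particular for all h-convex hypersurfaces. So it contains the main theorem of Andrews and Wei \cite[Theorem 1.1]{AW}, which assumes h-convexity and (iii)(a). It also covers hypersurfaces far from h-convex ones: in \S\ref{ss:hyp} we give examples satisfying (A) with a point where all principal curvatures are arbitrarily close to $0$, and hence all sectional curvatures are close to $-1$.
\end{rem}

\begin{rem}
Cases (B) and (C) put no further restriction on $M_0$. Case (B) applies, for every $\alpha>0$, to
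\[
f=K^{\sigma/n}G^{1-\sigma},\qquad 0<\sigma\leq1,
\]
where $G$ is $E_j^{1/j}$, a power mean of positive order, or any convex function satisfying (i). It therefore includes all the speeds $\Psi=K^\beta E_j^{\beta'}$ with $\beta>0$ and $\beta'\geq0$. Case (C) includes the quotients $(E_n/E_l)^{1/(n-l)}$, among them the harmonic mean curvature.
\end{rem}

The vanishing of $f$ on $\partial\Gamma_+$ cannot be dropped from (B) or (C).

\begin{thm}\label{sharp}
Let $k\in\{0,\dots,n\}$, let $f$ and $\alpha$ satisfy Assumption \ref{assum}, and suppose that $f_0>0$. Then there is a smooth closed strictly convex $M_0$ for which the maximal strictly convex solution of \eqref{flow}--\eqref{phi} exists only up to a finite time $T$, and $\liminf_{t\to T}\min_{M_t}\kappa_1=0$.
\end{thm}

\begin{cor}
Fix $k\in\{0,\dots,n\}$, and consider the property that every strictly convex initial hypersurface stays strictly convex for all time and converges to a geodesic sphere.
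\begin{itemize}
\item[(1)] For $\alpha=1$ and $f$ concave and inverse concave, it holds if and only if $f_0=0$.
\item[(2)] For $\Psi=E_j^{\alpha/j}$ with $\alpha>0$, it holds if and only if $j=n$.
\end{itemize}
\end{cor}

The volume preserving mean curvature flow of convex hypersurfaces in Euclidean space goes back to Huisken \cite{Hui}. In hyperbolic space, Cabezas-Rivas and Miquel \cite{CM} treated h-convex initial data. Under that hypothesis, Makowski \cite{Mak} and Wang and Xia \cite{WX} considered speeds of homogeneity one, including the concave and inverse concave ones in (iii)(b). Bertini and Pipoli \cite{BP} considered functions of the mean curvature, and Andrews and Wei \cite{AW} the class (iii)(a) with arbitrary $\alpha>0$.

H-convexity has since been weakened for special speeds and constraints. Andrews, Chen and Wei \cite{ACW} assumed positive sectional curvature, for $k=0$ and a class of log-convex $f$. Luo, Wei, Zhang and Zhou \cite{LWZZ} made the same assumption for the $W_l$-preserving flow by $(E_j/E_l)^{1/(j-l)}$ with $j+l\leq n$. They also showed that positive sectional curvature is not preserved when $j+l>n$, a range which includes quotients covered by (C). These convergence theorems neither contain nor are contained in Theorem \ref{main}.

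For initial data that are only strictly convex, the closest result is due to Wei, Yang and Zhou \cite{WYZ}. They proved the case $k=0$, $f=K^{1/n}$ of (B), and later treated non-homogeneous functions of $K$ \cite{WYZ2}. Their convergence proof uses a monotone quermassintegral, which is not available here. They also raised the question of whether convexity suffices for volume preserving flows in hyperbolic space, and Theorems \ref{main} and \ref{sharp} address it. The Alexandrov--Fenchel inequalities, which motivated much of this work, have now been proved for all convex bodies by Wei and Zhang \cite{WZ} by a variational method.

The paper is arranged as follows. Section \ref{sec:pre} contains preliminaries. In Section \ref{sec:refl} we bound the inner and outer radii by Alexandrov reflection. The outer bound follows \cite{ACW}. The inner bound holds for every $k$ and uses no curvature condition beyond strict convexity, whereas earlier arguments used h-convexity, $k=0$, or positive sectional curvature.

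In Section \ref{sec:lower} we show that static convexity with respect to any fixed point is preserved. Hu and Li \cite{HL} proved such a result for certain locally constrained flows with concave and inverse concave speeds. For \eqref{flow} there is the added difficulty that $\Omega_t$ may move away from the chosen point, and then static convexity gives no positive bound on $\kappa_1$. We overcome this by applying it at the centroid of $\Omega_t$, which never leaves $\heartsuit(\Omega_0)$. The same section treats case (B). Sections \ref{sec:upper}--\ref{sec:conv} contain the upper curvature bounds, long-time existence and convergence. Theorem \ref{sharp} is proved in Section \ref{sec:loss}.

\begin{rem}
We do not know whether $f_0=0$ is sufficient for every speed in Assumption \ref{assum}. Also, Theorem \ref{sharp} says nothing about continuing the flow through non-convex hypersurfaces when $f$ extends beyond $\Gamma_+$.
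\end{rem}

\section{Preliminaries}\label{sec:pre}
By standard parabolic theory, \eqref{flow}--\eqref{phi} has a smooth strictly convex solution on a maximal interval $[0,T)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,k,\alpha,f$ and $M_0$. Balls are closed, and a convex body is a compact convex set with nonempty interior.

\subsection{Hyperbolic geometry}\label{ss:hyp}
The quermassintegral $W_0$ is the volume. For $1\leq k\leq n$, $W_k(\Omega)$ is a constant multiple of the invariant measure of the totally geodesic $k$-planes meeting $\Omega$. Each $W_k$ is strictly increasing under inclusion of convex bodies, $W_1$ is proportional to the boundary area, and the first variation of $W_k$ under a normal speed $v$ is a positive multiple of $\int E_kv\,d\mu$. The Gauss--Bonnet formula gives
\begin{equation}\label{GB}
\int_{\partial\Omega}K\,d\mu\geq|\Sph^n|
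\end{equation}
for smooth convex bodies. See \cite{Sol} and \cite[\S\S1--2]{AW}.

We regard $\HH^{n+1}$ as the upper sheet of $\{\langle X,X\rangle=-1\}$ in $\RR^{1,n+1}$. On a hypersurface,
\begin{equation}\label{GW}
\nabla_i\nabla_jX=g_{ij}X-h_{ij}\nu,\qquad\nabla_i\nu=h_i^j\nabla_jX.
\end{equation}
The functions $\rho_p=-\langle X,p\rangle$ and $u_p=-\langle\nu,p\rangle$ are linear in $p$, and $u_p$ is the hyperbolic sine of the signed distance from $p$ to the tangent hyperplane. Hence, for convex $\Omega$,
\begin{equation}\label{ulow}
B_r(p)\subset\Omega\quad\Longrightarrow\quad u_p\geq\sinh r\ \text{ on }\partial\Omega.
\end{equation}

In the Klein model, centred at any point, $\Omega_t$ is a smooth strictly convex body in the Euclidean unit ball. Let $s(\cdot,t)$ be its Euclidean support function on $\Sph^n$, and let $\mathfrak r=\bar\nabla^2s+s\bar g>0$. By \cite[\S5]{AW}, the flow is equivalent to
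\begin{equation}\label{klein}
\partial_ts=\sqrt{(1-s^2-|\bar\nabla s|^2)(1-s^2)}\,\Big(\phi(t)-F_*\big(P^{1/2}\mathfrak rP^{1/2}\big)^{-\alpha}\Big),
\end{equation}
where $F_*(A)=F(A^{-1})^{-1}$ and
\[
P=\sqrt{\frac{1-s^2}{1-s^2-|\bar\nabla s|^2}}\left(I+\frac{\bar\nabla s\otimes\bar\nabla s}{1-s^2-|\bar\nabla s|^2}\right).
\]
This equation is parabolic and invariant under $O(n+1)$.

Here are the examples promised in the introduction. Let $E\subset\RR^{n+1}$ be a smooth convex body symmetric in each coordinate hyperplane, and set
\[
\Omega=\big\{\big(\sqrt{1+|y|^2},y\big):y\in E\big\},\qquad o=(1,0).
\]
Each $X\in\partial\Omega$ maximizes over $\Omega$ a function $\ell=\langle\cdot,e\rangle$, where $e$ is a unit vector orthogonal to $o$. At $X$ we have $\ell>0$ and $e=\lambda\nu-\ell X$ with $\lambda>0$. Pairing with $o$ gives $\ell/\lambda=w_o$, and \eqref{GW} gives $0\geq\nabla^2\ell=\ell g-\lambda h$. Thus $\kappa_1\geq w_o>0$. By symmetry $\heartsuit(\Omega)=\{o\}$, so (A) holds. If $E$ is the ellipsoid with semi-axes $1,\dots,1,\varepsilon$, then all principal curvatures at the ends of the short axis are $O(\varepsilon)$.

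\subsection{Inverse concave functions}
Write $\psi=f^\alpha$, and use dots for derivatives with respect to the curvatures. At a diagonal matrix and for symmetric $B$,
\begin{equation}\label{ddot}
\ddot\Psi(B,B)=\sum_{i,j}\ddot\psi^{ij}B_{ii}B_{jj}+2\sum_{i<j}\frac{\dot\psi^i-\dot\psi^j}{\kappa_i-\kappa_j}B_{ij}^2,
\end{equation}
where the quotients are understood as limits at repeated eigenvalues. By (i), $\kappa_1\leq F\leq\kappa_n$. By (ii), $F_*$ is a concave function of positive definite matrices, and
\begin{equation}\label{invc}
\sum_i\dot f^i\kappa_i^2\geq f^2,\qquad
\frac{\dot\psi^i-\dot\psi^j}{\kappa_i-\kappa_j}+\frac{\dot\psi^i}{\kappa_j}+\frac{\dot\psi^j}{\kappa_i}\geq0\quad(i\neq j).
\end{equation}
If $f$ is concave, then $\sum_i\dot f^i\geq1$, and the quotients in \eqref{ddot} are nonpositive. For these facts see \cite{And07} and \cite[\S2]{AW}.

We also have the matrix inequality
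\begin{equation}\label{diag}
\Big(\ddot\psi^{ij}+\chi\frac{\dot\psi^i}{\kappa_i}\delta_{ij}\Big)\geq0,\qquad
\chi=\begin{cases}2&\text{in general},\\1&\text{if $f$ is log-convex}.\end{cases}
\end{equation}
Indeed, $\psi$ is a convex function of $(\kappa_i^{-1})$, and in the second case it is a convex function of $(\log\kappa_i)$.

A log-convex $f$ satisfying (i) automatically satisfies (ii) and (iii)(a). The first follows from \eqref{diag} with $\alpha=1$ and homogeneity. The second holds because $f\geq K^{1/n}$, by symmetry and Jensen's inequality. Sums with positive coefficients, suprema, products and positive powers of log-convex functions are log-convex, which justifies the examples listed for (B).

\begin{lem}\label{theta}
In case \textup{(B)}, $\kappa_i\dot f^i\geq\theta f$ on $\Gamma_+$ for each $i$.
\end{lem}
\begin{proof}
Fix $\kappa$, and let $\kappa(t)$ be obtained from it by multiplying $\kappa_i$ by $e^{-t}$. Log-convexity gives $\log f(\kappa(t))\geq\log f(\kappa)-t\kappa_i\dot f^i/f$. By (i),
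\[
f(\kappa(t))\leq(\max_j\kappa_j)\,f(e^{-t},1,\dots,1)=O(e^{-\theta t}).
\]
Now let $t\to\infty$.
\end{proof}

\subsection{Evolution equations}
Set
\[
\LL=\partial_t-\dot\Psi^{ij}\nabla_i\nabla_j,\qquad a=\sum_i\dot\psi^i\kappa_i^2,\qquad b=\sum_i\dot\psi^i.
\]
At each point of space-time define the quadratic polynomial
\begin{equation}\label{N}
N(\lambda)=(a+b)\lambda+\big((1-\alpha)\Psi-\phi\big)\lambda^2+\phi-(1+\alpha)\Psi.
\end{equation}
The equations in \cite[\S2.3]{AW}, together with $\sum_i\dot\psi^i\kappa_i=\alpha\Psi$, give
\begin{align}
\LL\Psi&=(\Psi-\phi)(a-b),\label{ePsi}\\
\LL h_i^j&=\ddot\Psi(\nabla_ih,\nabla^jh)+N(\WW)_i^j.\label{eh}
\end{align}
In Minkowski space $\partial_t\nu=\nabla\Psi+(\phi-\Psi)X$. So by \eqref{GW} and the Codazzi equations, for any fixed $p$,
\begin{align}
\LL\rho_p&=(\phi+(\alpha-1)\Psi)u_p-b\rho_p,\label{erho}\\
\LL u_p&=(\phi-(1+\alpha)\Psi)\rho_p+au_p.\label{eu}
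\end{align}
In a principal frame, $\nabla_lu_p=\kappa_l\nabla_l\rho_p$.

We say that a smooth function $\eta$ \emph{touches $\kappa_1$ from below} at $(x_0,t_0)$, $t_0>0$, if $\eta\leq\kappa_1$ at nearby points with $t\leq t_0$, with equality at $(x_0,t_0)$. Touching $\kappa_n$ from above is defined in the same way. We write $\eta_l=\nabla_l\eta$ in an orthonormal principal frame at the point of contact.

\begin{lem}\label{touch}
\textup{(1)} Suppose that $\eta$ touches $\kappa_1$ from below at a point where $\kappa_1$ has multiplicity $\mu$. At that point,
\begin{equation}\label{low}
\LL\eta\geq N(\kappa_1)-\chi\frac{\dot\psi^1}{\kappa_1}\eta_1^2+2\sum_{l>\mu}\frac{\dot\psi^l}{\kappa_l-\kappa_1}\eta_l^2.
\end{equation}

\textup{(2)} Suppose that $\alpha=1$, $f$ is concave, and $\eta$ touches $\kappa_n$ from above. At the point of contact,
\begin{equation}\label{up}
\LL\log\eta\leq\frac{N(\kappa_n)}{\kappa_n}+\dot f^n\frac{\eta_n^2}{\eta^2}.
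\end{equation}
\end{lem}
\begin{proof}
(1) We use \cite[Lemma 5]{BCD}, whose proof applies to any smooth symmetric two-tensor. It states that at the point of contact $\nabla_mh_{ij}=\eta_m\delta_{ij}$ for $i,j\leq\mu$, and
\[
\nabla_m\nabla_m\eta\leq\nabla_m\nabla_mh_{11}-2\sum_{l>\mu}\frac{(\nabla_mh_{1l})^2}{\kappa_l-\kappa_1}.
\]
Also $\partial_t\eta\geq\partial_th_1^1$. Put $B=\nabla_1h$. By the Codazzi equations, $B_{1l}=\eta_l$ for all $l$, and $B_{ml}=\nabla_lh_{1m}=0$ whenever $1<m\leq\mu$. From \eqref{eh},
\[
\LL\eta\geq N(\kappa_1)+\ddot\Psi(B,B)+2\sum_m\sum_{l>\mu}\frac{\dot\psi^mB_{ml}^2}{\kappa_l-\kappa_1}.
\]
Expand this using \eqref{ddot}. By \eqref{diag}, the diagonal entries of $B$ contribute at least $-\chi\dot\psi^1\eta_1^2/\kappa_1$, because $2/(\kappa_l-\kappa_1)\geq\chi/\kappa_l$ for $l>\mu$. For $l>\mu$, the coefficient of $B_{1l}^2$ is
\[
2\frac{\dot\psi^l-\dot\psi^1}{\kappa_l-\kappa_1}+\frac{2\dot\psi^1}{\kappa_l-\kappa_1}=\frac{2\dot\psi^l}{\kappa_l-\kappa_1}.
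\]
For $\mu<m<l$, the coefficient of $B_{ml}^2$ is
\[
2\left(\frac{\dot\psi^l-\dot\psi^m}{\kappa_l-\kappa_m}+\frac{\dot\psi^m}{\kappa_l-\kappa_1}+\frac{\dot\psi^l}{\kappa_m-\kappa_1}\right),
\]
which is nonnegative by \eqref{invc}. This proves \eqref{low}.

(2) Apply the same lemma to $-h$, with $B=\nabla_nh$ and $J=\{l:\kappa_l<\kappa_n\}$. As before, $B_{nl}=\eta_l$, and $\eta_l=0$ for $l\notin J\cup\{n\}$. By concavity we may discard all the gradient terms except those in $B_{nl}^2$ with $l\in J$. This leaves
\[
\LL\eta\leq N(\kappa_n)+2\sum_{l\in J}\frac{(\dot f^n-\dot f^l)-\dot f^n}{\kappa_n-\kappa_l}\eta_l^2\leq N(\kappa_n)-\sum_{l<n}\dot f^l\frac{\eta_l^2}{\kappa_n}.
\]
Since $\LL\log\eta=\LL\eta/\eta+\sum_l\dot f^l\eta_l^2/\eta^2$, we obtain \eqref{up}.
\end{proof}

\section{Reflection and the bounds on the radii}\label{sec:refl}
Following Chow and Gulliver \cite{CG}, we carry out the reflection on support functions. Given a half-space $H^+$, centre the Klein model at a point of $H$. Then $H^+=\{Y\cdot e\geq0\}$ for a unit vector $e$, and $R=R_H$ is a Euclidean reflection. For a smooth strictly convex body $\Omega$ with support function $s$, put
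\[
\omega(z)=s(Rz)-s(z)\quad\text{on }\Sph^n_+=\{z\in\Sph^n:z\cdot e\geq0\}.
\]
This function vanishes on the equator.

We claim that $H^+$ is admissible if and only if $\omega\geq0$. Suppose that $H^+$ is admissible. Let $z\in\Sph^n_+$, and choose $Y\in\Omega$ with $z\cdot Y=s(z)$. If $Y\in H^+$ then $s(Rz)\geq Rz\cdot RY=s(z)$, and otherwise $s(Rz)\geq Rz\cdot Y\geq s(z)$. Conversely, suppose that $\omega\geq0$ and $Y\in\Omega\cap H^+$. For $z\in\Sph^n_+$ we have $z\cdot RY\leq z\cdot Y\leq s(z)$. For the other $z$ we have $z\cdot RY=Rz\cdot Y\leq s(Rz)\leq s(z)$. Hence $RY\in\Omega$.

We call $H^+$ \emph{strictly admissible} if $\omega>0$ in the open hemisphere and $\partial_e\omega>0$ on the equator.

\begin{lem}\label{refl}
Let $\Omega$ and $\Omega^j$ denote smooth strictly convex bodies.
\begin{itemize}
\item[(1)] If $\Omega\subset H^-$, then $H^+$ is strictly admissible for $\Omega$.
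\item[(2)] Suppose that $H^+$ is strictly admissible for $\Omega$, that $H_j^+\to H^+$, and that $\Omega^j\to\Omega$ in Hausdorff distance. Then $H_j^+$ is admissible for $\Omega^j$ for large $j$.
\item[(3)] Let $\Omega_t$ be a smooth strictly convex solution of \eqref{flow}, and let $H^+$ be admissible for $\Omega_{t_0}$. Then for each $t>t_0$, $H^+$ is admissible for $\Omega_t$, and it is strictly admissible unless $R_H\Omega_t=\Omega_t$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $Y(z)$ be the boundary point with normal $z$. Then $Y(z)\cdot e<0$ for $z\neq e$. We have $\omega(z)\geq-2(z\cdot e)(Y(z)\cdot e)$, and $\partial_e\omega=-2Y(z)\cdot e$ on the equator. Finally $\omega(e)>0$, since $s(e)\leq0<s(e)+s(-e)$.

(2) After applying isometries which tend to the identity, we may assume $H_j^+=H^+$. The support functions converge uniformly. Their homogeneous extensions are convex and the limit is smooth, so they converge in $C^1(\Sph^n)$. The corresponding functions $\omega_j$ vanish on the equator, and so $\omega_j\geq0$ for large $j$.

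(3) Both $s$ and $s\circ R$ solve \eqref{klein} with the same $\phi(t)$. Their convex combinations are support functions of smooth strictly convex bodies in the unit ball. Integrating the linearization of \eqref{klein} along this segment, we see that $\omega$ solves a homogeneous linear parabolic equation with smooth coefficients on $\Sph^n_+$, with zero boundary values. The assertion follows from the weak and strong maximum principles and the Hopf lemma.
\end{proof}

Fix $o\in\HH^{n+1}$ and $R_0>0$ with $\Omega_0\subset B_{R_0}(o)$.

\begin{prop}\label{radii}
There is $\delta>0$ such that, for every $t\in[0,T)$, the body $\Omega_t$ lies in $B_{3R_0}(o)$ and contains a ball of radius $\delta$.
\end{prop}
\begin{proof}
For $x\neq y$ let $H^+(x,y)$ be the half-space of points at least as close to $x$ as to $y$. By Lemma \ref{refl}(3),
\begin{equation}\label{xy}
x\in\Omega_t\ \text{ and }\ H^+(x,y)\text{ admissible for }\Omega_0\quad\Longrightarrow\quad y\in\Omega_t.
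\end{equation}
Suppose that $x\in\Omega_t$ and $d=d(o,x)>2R_0$. If $d(o,y)<d-2R_0$, then $H^+(x,y)$ misses $B_{R_0}(o)$ and so is admissible for $\Omega_0$. Therefore $B_{d-2R_0}(o)\subset\Omega_t$. Since $W_k(\Omega_t)=W_k(\Omega_0)\leq W_k(B_{R_0})$, we get $d\leq3R_0$.

Now suppose that the inner radius of $\Omega_{t_j}$ tends to zero along a sequence $t_j$. Because $W_k$ is preserved and is strictly increasing under inclusion, $\Omega_{t_j}$ is not contained in the interior of $\Omega_0$. Choose $x_j\in\Omega_{t_j}\setminus\operatorname{int}\Omega_0$, and pass to a subsequence with $x_j\to x\notin\operatorname{int}\Omega_0$.

There is a hyperplane $H$ through $x$ with $\Omega_0\subset H^-$. By Lemma \ref{refl}(1) and (2), all half-spaces in an open neighbourhood $U$ of $H^+$ are admissible for $\Omega_0$. Choose a member of $U$ with $x$ in its interior, and write it as $H^+(x,y)$. By continuity there is $\varepsilon>0$ such that $H^+(x_j,y')\in U$ for all $y'\in B_\varepsilon(y)$ and all large $j$. Then \eqref{xy} gives $B_\varepsilon(y)\subset\Omega_{t_j}$, a contradiction.
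\end{proof}

As in \cite[\S4]{AW}, an inner ball persists for a definite time. Let $p$ be an interior point and $d(t)=d(p,M_t)$. At a nearest point $\kappa_n\leq\coth d$, so for almost every $t$,
\begin{equation}\label{dist}
d'(t)\geq\phi(t)-\coth^\alpha d(t).
\end{equation}
Set $\tau=\frac\delta2\tanh^\alpha\frac\delta2$ and $c_0=\frac12\sinh\frac\delta2$. If $B_\delta(p_0)\subset\Omega_{t_0}$, then \eqref{dist} and \eqref{ulow} give
\begin{equation}\label{ball}
B_{\delta/2}(p_0)\subset\Omega_t,\qquad c_0\leq u_{p_0}-c_0\leq\sinh6R_0,\qquad\rho_{p_0}\leq\cosh6R_0
\end{equation}
for $t\in[t_0,t_0+\tau]\cap[0,T)$.

The \emph{centroid} of a convex body $\Omega$ is the point of $\HH^{n+1}$ proportional to the timelike vector $\int_\Omega Y\,d\mathrm{vol}(Y)$. Let $q(t)$ be the centroid of $\Omega_t$. In Euclidean space the centroid of a body lies in its heart \cite{BMS,OH}. The next lemma is a version of this fact for the flow.

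\begin{lem}\label{centroid}
For all $t\in[0,T)$ we have $q(t)\in\heartsuit(\Omega_0)$, and $w_{q(t)}\geq c>0$ on $M_t$.
\end{lem}
\begin{proof}
Let $H^+=\{\langle Y,e\rangle\geq0\}$ be admissible for $\Omega_0$, and hence for $\Omega_t$. In the integral of $\langle Y,e\rangle$ over $\Omega_t$, the contributions of $\Omega_t\cap H^+$ and of its mirror image cancel. The rest of $\Omega_t$ lies in $H^-$. So the integral is nonpositive, and $q(t)\in H^-$.

Since $u_p$ and $\rho_p$ are linear in $p$, at each point of $M_t$ we have
\[
w_{q(t)}=\frac{\int_{\Omega_t}u_Y\,d\mathrm{vol}(Y)}{\int_{\Omega_t}\rho_Y\,d\mathrm{vol}(Y)}\geq\frac{\sinh(\delta/2)\,|B_{\delta/2}|}{\cosh(6R_0)\,|B_{3R_0}|}.
\]
Here we used Proposition \ref{radii} and \eqref{ulow}: $u_Y\geq0$ for all $Y\in\Omega_t$, and $u_Y\geq\sinh(\delta/2)$ for $Y$ in a ball of radius $\delta/2$.
\end{proof}

\section{Preservation of static and strict convexity}\label{sec:lower}
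The basic observation is that $w_p$ satisfies an equation with the same reaction term $N$ as the principal curvatures.

\begin{thm}\label{static}
Let $p$ be any point of $\HH^{n+1}$. If $M_0$ is static convex with respect to $p$, then so is $M_t$ for all $t\in[0,T)$.
\end{thm}
\begin{proof}
We drop the subscript $p$. Put $\xi=\nabla\log\rho$, so that $|\xi|<1$ and $\nabla_lw=(\kappa_l-w)\xi_l$. By \eqref{erho} and \eqref{eu},
\begin{equation}\label{ew}
\begin{aligned}
\LL w&=\frac{\LL u-w\LL\rho}{\rho}+2\sum_l\dot\psi^l\xi_l\nabla_lw\\
&=N(w)+2\sum_l\dot\psi^l(\kappa_l-w)\xi_l^2.
\end{aligned}
\end{equation}
Fix $T'<T$ and let $\zeta=\varepsilon e^{\Lambda t}$. Here $\Lambda$ will be chosen depending on the solution on $[0,T']$, and $\varepsilon>0$ is so small that $\zeta\leq1$ on $[0,T']$. Suppose that $\eta=w-\zeta$ reaches $\kappa_1$ for the first time at $(x_0,t_0)$, with $0<t_0\leq T'$.

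At this point $w=\kappa_1+\zeta$. Writing $d_l=\kappa_l-\kappa_1$, we have $\eta_l=(d_l-\zeta)\xi_l$. Since $d_l=0$ for $l\leq\mu$, equation \eqref{ew} gives
\[
\LL\eta\leq N(\kappa_1+\zeta)+2\sum_{l>\mu}\dot\psi^l(d_l-\zeta)\xi_l^2-\Lambda\zeta.
\]
On the other hand, $(d_l-\zeta)^2/d_l\geq d_l-2\zeta$ for $l>\mu$, so \eqref{low} gives
\[
\LL\eta\geq N(\kappa_1)-\frac{2\dot\psi^1}{\kappa_1}\zeta^2+2\sum_{l>\mu}\dot\psi^l(d_l-2\zeta)\xi_l^2.
\]
The terms containing $d_l$ cancel, and we are left with
\[
\Lambda\zeta\leq N(\kappa_1+\zeta)-N(\kappa_1)+\frac{2\dot\psi^1}{\kappa_1}\zeta^2+2b\zeta\leq C'\zeta.
\]
The constant $C'$ depends only on the solution on $[0,T']$, so the choice $\Lambda>C'$ gives a contradiction. Letting $\varepsilon\to0$ proves the theorem.
\end{proof}

Since $\sup_pw_p=1$ at each point, Theorem \ref{static} includes the preservation of h-convexity proved in \cite{AW}.

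\begin{prop}\label{lowAB}
In cases \textup{(A)} and \textup{(B)} there is $c>0$ such that $\kappa_1\geq c$ on $M\times[0,T)$.
\end{prop}
\begin{proof}
In case (A), fix $t$. By Lemma \ref{centroid}, $M_0$ is static convex with respect to $p=q(t)$. Theorem \ref{static} for this fixed point, together with Lemma \ref{centroid}, gives $\kappa_1\geq w_{q(t)}\geq c$ on $M_t$.

In case (B) we use a Pogorelov-type test function. For $f=K^{1/n}$, compare the estimate in \cite[\S4]{WYZ}. Write $\rho=\rho_o$, and set
\[
\Lambda=\frac{2+2\alpha}{\alpha\theta},\qquad c_1=\min\left\{\frac12,\ \frac1{2(1+\alpha)\Lambda\sinh3R_0}\right\}.
\]
Choose $\lambda>0$ so small that $\eta=\lambda e^{\Lambda\rho}$ is less than $\kappa_1$ at $t=0$ and less than $c_1$ throughout $B_{3R_0}(o)$. Suppose that $\eta$ reaches $\kappa_1$ for a first time. At the point of contact, \eqref{low} holds with $\chi=1$, and so
\[
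\Lambda\LL\rho=\LL\log\eta=\frac{\LL\eta}{\eta}+\sum_l\dot\psi^l\frac{\eta_l^2}{\eta^2}\geq\frac{N(\kappa_1)}{\kappa_1}\geq\frac{\frac12\phi-(1+2\alpha)\Psi}{\kappa_1}.
\]
The last step uses \eqref{N} and $\kappa_1\leq1/2$. By Lemma \ref{theta}, $b\geq\alpha\theta\Psi/\kappa_1$. Hence \eqref{erho} gives
\[
\Lambda\LL\rho\leq(1+\alpha)\Lambda\sinh(3R_0)(\phi+\Psi)-\frac{(2+2\alpha)\Psi}{\kappa_1}.
\]
Combining the two inequalities,
\[
\frac{\phi+\Psi}{2\kappa_1}\leq(1+\alpha)\Lambda\sinh(3R_0)(\phi+\Psi).
\]
This contradicts $\kappa_1=\eta<c_1$. Therefore $\kappa_1>\lambda$ on $M\times[0,T)$.
\end{proof}

The argument for (B) uses no bound on $\phi$ or $\Psi$. This is why the estimate is uniform in time.

\section{Upper bounds for the curvature}\label{sec:upper}
Throughout this section $p_0$ is the centre of a ball of radius $\delta$ in $\Omega_{t_0}$, and $v=u_{p_0}-c_0$. We work on $[t_0,t_0+\tau]\cap[0,T)$, where \eqref{ball} holds. By \eqref{eu},
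\begin{equation}\label{ev}
\frac{\LL v}{v}=a+\frac{c_0a}{v}+\frac{(\phi-(1+\alpha)\Psi)\rho_{p_0}}{v}.
\end{equation}

\begin{prop}\label{tso}
Suppose that \textup{(iii)(a)} holds and that $\kappa_1\geq\underline\kappa>0$ on $M\times[0,T)$. Then $F$ and $\kappa_n$ are bounded on $M\times[0,T)$.
\end{prop}
\begin{proof}
We use Tso's function $Z=\Psi/v$ \cite{Tso}. By \eqref{invc}, $a\geq\alpha\Psi F$, while $b\leq\alpha\Psi/\underline\kappa$. So $a\geq b$ wherever $F\geq1/\underline\kappa$, and there \eqref{ePsi} gives $\LL\Psi\leq a\Psi$.

Since $F\geq(c_0Z)^{1/\alpha}$, there is $C_1=C_1(\underline\kappa)$ such that, at a spatial maximum of $Z$ with $Z\geq C_1$,
\[
\partial_tZ\leq Z\Big(\frac{\LL\Psi}{\Psi}-\frac{\LL v}{v}\Big)\leq Z^2\big((1+\alpha)\cosh6R_0-\alpha c_0F\big)\leq-Z^2.
\]
Thus $\max Z(\cdot,t)$ is bounded both by $\max\{C_1,\max Z(\cdot,t_0)\}$ and by $\max\{C_1,(t-t_0)^{-1}\}$. Use the first bound with $t_0=0$ when $t\leq\tau$, and the second with $t_0=t-\tau$ when $t>\tau$. This bounds $F$. Finally,
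\[
F^{-1}\leq f_*(\kappa_n^{-1},\underline\kappa^{-1},\dots,\underline\kappa^{-1}),
\]
so (iii)(a) bounds $\kappa_n$.
\end{proof}

For concave speeds no lower bound on $\kappa_1$ is needed. The test function below is of a type familiar from elliptic curvature equations; see \cite{SUW}.

\begin{prop}\label{concave}
If \textup{(iii)(b)} holds, then $\kappa_n\leq C$ on $M\times[0,T)$.
\end{prop}
\begin{proof}
By \eqref{ball}, $|\log v|\leq C_1$ with $C_1$ independent of $t_0$. Put $\beta=2C_1/\tau$ and
\[
Z=\log\kappa_n-\log v+\Lambda\rho_o.
\]
We claim that, for suitable $\Lambda$ and $C_2$ independent of $t_0$,
\begin{equation}\label{Zclaim}
Z<L(t):=\max\{\max Z(\cdot,t_0)+\varepsilon,\ C_2+\beta\tau\}-\beta(t-t_0)
\end{equation}
for every $\varepsilon>0$. If not, then at a first point of equality $\eta=v\exp(L(t)-\Lambda\rho_o)$ touches $\kappa_n$ from above, and $Z\geq C_2$. By choosing $C_2$ after $\Lambda$, we can make $\kappa_n$ as large as we please at this point.

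In the following, $C$ is independent of $\Lambda$ and $t_0$. By \eqref{ev} and \eqref{erho} with $\alpha=1$,
\[
\LL\log\eta\geq a+\frac{c_0a}{v}-CF+\dot f^n\frac{(\nabla_nv)^2}{v^2}+\Lambda b-C\Lambda\phi-\beta.
\]
By \eqref{up}, since $\kappa_n\geq1$,
\[
\LL\log\eta\leq a+b-\phi(\kappa_n-1)+\dot f^n\Big(\frac{\nabla_nv}{v}-\Lambda\nabla_n\rho_o\Big)^2.
\]
We have $|\nabla_nv|\leq C\kappa_n$. With $c_2=c_0/\sinh6R_0$, it follows that
\[
c_2a+(\Lambda-1)b+\phi(\kappa_n-1-C\Lambda)\leq\beta+CF+C\dot f^n(\Lambda\kappa_n+\Lambda^2).
\]
The Cauchy--Schwarz inequality gives $F\leq\sqrt{ab}$, so $CF\leq\frac12c_2a+C_3b$. Fix $\Lambda=\beta+C_3+2$. For $\kappa_n$ large, the term containing $\phi$ is nonnegative, and the last term on the right is at most $\frac12c_2\dot f^n\kappa_n^2\leq\frac12c_2a$. We obtain $(\beta+1)b\leq\beta$, which contradicts $b\geq1$. This proves \eqref{Zclaim}.

The function $z(t)=\max_{M_t}(\log\kappa_n+\Lambda\rho_o)$ does not depend on $p_0$. By \eqref{Zclaim} and the choice of $\beta$,
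\[
z(t_0+\tau)\leq\max\{z(t_0),\,C_1+C_2\},
\]
and $z(t)\leq\max\{z(t_0),C_1+C_2\}+2C_1$ for $t_0\leq t\leq t_0+\tau$. Taking $t_0=0,\tau,2\tau,\dots$ bounds $z$.
\end{proof}

\section{Long-time existence}\label{sec:LTE}
We can now obtain the lower bound in the remaining case.

\begin{prop}\label{lowC}
In case \textup{(C)} there is $c>0$ such that $\kappa_1\geq c$ on $M\times[0,T)$.
\end{prop}
\begin{proof}
By Proposition \ref{concave}, $\kappa_n\leq C_1$ for some constant $C_1$. Hence $E_k\leq C_1^k$ and
\[
E_kF\geq\kappa_1^{k+1}\geq(C_1^{1-n}K)^{k+1}.
\]
The area of $M_t$ is at most that of $\partial B_{3R_0}$. So H\"older's inequality and \eqref{GB} give $\phi\geq c_1>0$.

Since $F\leq C_1f(\kappa_1/C_1,1,\dots,1)$ and $f_0=0$, there is $c$ with $0<c<\min\{1/2,\min_{M_0}\kappa_1\}$ such that $F\leq c_1/4$ wherever $\kappa_1=c$. If $\kappa_1$ reached the value $c$ for a first time, then \eqref{low} with $\eta\equiv c$ would give
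\[
0\geq N(c)\geq\phi(1-c^2)-2F>0.\qedhere
\]
\end{proof}

The three cases of Theorem \ref{main} now reduce to one statement.

\begin{prop}\label{LTE}
If $\inf_{M\times[0,T)}\kappa_1>0$, then $T=\infty$, and all derivatives of the support function in \eqref{klein} are bounded uniformly in time.
\end{prop}
\begin{proof}
By Propositions \ref{tso} and \ref{concave}, $\kappa$ stays in a compact subset of $\Gamma_+$. In particular $\phi$ is bounded. We do not yet control the regularity of $\phi$ in time, so we proceed as in \cite{CS}. The estimates below are uniform on $[t_1,T)$ for any fixed $t_1>0$.

On each interval in \eqref{ball}, $M_t$ is a radial graph about $p_0$ with bounded $C^2$ norm and bounded velocity. In these coordinates \eqref{ePsi} is a uniformly parabolic linear equation for $\Psi$, with bounded coefficients and bounded right-hand side. The Krylov--Safonov estimate \cite{Lie} gives a uniform H\"older bound for $\Psi$.

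Centre the Klein model at $o$. At each fixed time the support function satisfies
\[
F_*\big(P^{1/2}(\bar\nabla^2s+s\bar g)P^{1/2}\big)=\Psi^{-1/\alpha}.
\]
The matrix $P$ is uniformly positive definite and Lipschitz on $\Sph^n$. The right-hand side is uniformly H\"older continuous, since the Gauss map is uniformly bi-Lipschitz. The operator is concave in the Hessian, and it is uniformly elliptic on a compact convex set of positive matrices containing all the values that occur. We extend it outside this set as the infimum of its tangent affine functions. Then \cite[Theorems 6.6 and 8.1]{CC} bound $s(\cdot,t)$ in $C^{2,\beta}$ for some $\beta\in(0,1)$.

Since $\partial_ts$ is bounded, interpolation shows that $\bar\nabla^2s$, and hence $\phi$, is H\"older continuous in time. Differentiating \eqref{klein} in space and applying the Schauder estimates \cite{Lie} repeatedly, we bound all spatial derivatives of $s$. Equations \eqref{klein} and \eqref{phi} then bound the time derivatives. If $T$ were finite, $M_t$ would converge to a smooth strictly convex hypersurface as $t\to T$, and the solution could be continued.
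\end{proof}

\section{Smooth convergence}\label{sec:conv}
By Propositions \ref{lowAB} and \ref{lowC}, the hypothesis of Proposition \ref{LTE} holds in each of the cases (A), (B) and (C). We first identify the limit, by the reflection method of \cite[\S6]{AW}.

For a unit speed geodesic $\gamma$, let $H_\sigma$ be the hyperplane orthogonal to $\gamma$ at $\gamma(\sigma)$, and let $H_\sigma^+$ be the side containing $\gamma([\sigma,\infty))$. Define
\[
S(t)=\inf\{\sigma:\ H_{\sigma'}^+\text{ is admissible for }\Omega_t\text{ for all }\sigma'\geq\sigma\}.
\]
This function is bounded by Proposition \ref{radii} and nonincreasing by Lemma \ref{refl}(3). So it has a limit $S_\infty$, which depends on $\gamma$.

Let $t_j\to\infty$. After passing to a subsequence, the flows $\Omega_{t_j+t}$, $0\leq t\leq1$, converge smoothly to a strictly convex solution $\Omega^\infty_t$. Admissibility is a closed condition, so $H^+_{S_\infty}$ is admissible for $\Omega^\infty_0$.

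Suppose that $\Omega_1^\infty$ is not symmetric in $H_{S_\infty}$. By Lemma \ref{refl}(3) and (2), there is $\varepsilon>0$ such that $H_\sigma^+$ is admissible for $\Omega_{t_j+1}$ whenever $|\sigma-S_\infty|\leq\varepsilon$ and $j$ is large. Also $S(t_j+1)<S_\infty+\varepsilon$ for large $j$. Together these give $S(t_j+1)\leq S_\infty-\varepsilon$, which is impossible.

Thus $\Omega_1^\infty$ is symmetric in $H_{S_\infty}$ for every $\gamma$. Each of these hyperplanes contains the centroid $p_\infty$ of $\Omega^\infty_1$. Taking geodesics through $p_\infty$, we see that $\Omega_1^\infty$ is symmetric in every hyperplane through $p_\infty$, and so is a ball about $p_\infty$. Its radius is $r_\infty$, because $W_k$ is preserved. Its centre is the common point of the hyperplanes $H_{S_\infty}$, which do not depend on the sequence $t_j$. Hence $M_t\to\partial B_{r_\infty}(p_\infty)$ smoothly.

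It remains to prove the rate. For large $t$ and $p$ near $p_\infty$, write $M_t$ as the radial graph of $r_\infty+v$ about $p$. Let $\bar v$ be the mean value of $v$, and let $\|\cdot\|$ be the norm of $L^2(\Sph^n)$. Linearizing the flow as in \cite[\S6]{AW} gives
\[
\partial_tv=\mathcal Av+O(\|v\|_{C^2}^2),\qquad\mathcal Av=c_*(\Delta v+nv-n\bar v),\qquad c_*=\frac{\alpha\coth^{\alpha-1}r_\infty}{n\sinh^2r_\infty}.
\]
The constraint on $W_k$ gives $\bar v=O(\|v\|_{C^2}^2)$. The higher derivative bounds and interpolation give $\|v\|_{C^2}\leq C\|v\|^{3/4}$. The operator $\mathcal A$ vanishes on spherical harmonics of degrees $0$ and $1$, and $\mathcal A\leq-(n+2)c_*$ on their orthogonal complement.

Let $\varepsilon(t)$ be the minimum of $\|v\|$ over all centres $p$ in a small ball about $p_\infty$, so that $\varepsilon(t)\to0$. Fix a large $t_0$, put $\varepsilon=\varepsilon(t_0)$, and use a minimizing centre on $[t_0,t_0+1]$. Since $\frac d{dt}\|v\|\leq C\|v\|^{3/2}$, we have $\|v\|\leq2\varepsilon$ on this interval. By Duhamel's formula, the part of $v(t_0+1)$ of degree at least two has norm at most $e^{-(n+2)c_*}\varepsilon+C\varepsilon^{3/2}$. The part of degree zero is $O(\varepsilon^{3/2})$.

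Moving the centre by a small vector $y$ changes $v(z)$ by $-y\cdot z+O(|y|^2+|y|\,\|v\|_{C^1})$. So a displacement of size $O(\varepsilon)$ removes the part of degree one, with an error $O(\varepsilon^{3/2})$. Therefore
\[
\varepsilon(t_0+1)\leq e^{-(n+2)c_*}\varepsilon(t_0)+C\varepsilon(t_0)^{3/2},
\]
and $\varepsilon(t)$ decays exponentially. So does the normal speed, since $|\phi-\Psi|\leq C\varepsilon(t)^{3/4}$. Integrating in time gives exponential convergence to $\partial B_{r_\infty}(p_\infty)$ in $C^0$, and interpolation gives it in every $C^m$. Theorem \ref{main} is proved.

\section{Loss of convexity}\label{sec:loss}
In this section we prove Theorem \ref{sharp}. The example is close to the convex hull of two distant balls. This hull has a very thin neck, which moves inwards faster than convexity allows.

Take Fermi coordinates about a geodesic $\gamma$, in which the metric is
\[
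\cosh^2y\,dx^2+dy^2+\sinh^2y\,g_{\Sph^{n-1}}.
\]
Let $p_\pm=\gamma(\pm D)$, and let $\mathcal C_r$ be the convex hull of $B_r(p_+)\cup B_r(p_-)$. Define $y_r$ by $\sinh y_r=\sinh r/\cosh D$, so that $0<dy_r/dr\leq1$.

In the Klein model centred at $\gamma(0)$, the Euclidean distance from the axis is $\tanh y/\cosh x$. The two balls are ellipsoids of revolution with transverse radius $\tanh y_r$. Consequently $\mathcal C_r$ contains the points with $x=0$ and $y=y_r$, and
\begin{equation}\label{hull}
\tanh y\leq\tanh y_r\cosh x,\qquad y\leq r\qquad\text{on }\mathcal C_r.
\end{equation}
Put $\varepsilon=y_1$, which is small when $D$ is large, and let $G=y-x^2$. For small $\varepsilon$, \eqref{hull} gives $\max_{\mathcal C_1}G=\varepsilon$. (Use the first inequality where $|x|\leq1$, and the second elsewhere.)

For $0<\zeta\leq\varepsilon/2$ choose a smooth strictly convex body $\Omega_0$ with $\mathcal C_1\subset\Omega_0\subset\mathcal C_{1+\zeta}$. Such a body exists by smooth approximation in the Klein model. Set
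\[
A=\coth^\alpha\tfrac12,\qquad t_1=\frac{\varepsilon}{2A},\qquad\Phi(t)=\int_0^t\phi\,dt',\qquad m(t)=\max_{M_t}G.
\]
Suppose that $T>t_1$. We derive a contradiction when $\varepsilon$, and then $\zeta$, are small enough.

By \eqref{dist}, for $t\leq t_1$ the body $\Omega_t$ contains the balls of radius $r(t)=1+\Phi(t)-At$ about $p_\pm$. Being convex, it contains $\mathcal C_{r(t)}$. Since $W_k(\Omega_t)=W_k(\Omega_0)\leq W_k(\mathcal C_{1+\zeta})$, we must have $r(t)\leq1+\zeta$. Hence, for $t\leq t_1$,
\begin{equation}\label{two}
\Phi(t)\leq At+\zeta\leq\varepsilon,\qquad m(t)\geq y_{r(t)}\geq\varepsilon-At>0.
\end{equation}
The outward speed is at most $\phi$, so $\Omega_t$ lies within distance $2\varepsilon$ of $\mathcal C_1$. By \eqref{hull}, $y\leq2$ on $\Omega_t$, and $y\leq C_0\varepsilon$ on $\Omega_t\cap\{|x|\leq2\}$ for an absolute constant $C_0$.

Consider a point of $M_t$ where $G=m(t)$. There $x^2<y\leq2$, and so in fact $x^2<y\leq C_0\varepsilon$. For small $\varepsilon$ this gives $1\leq|\bar\nabla G|\leq2$, where $\bar\nabla$ is now the ambient connection. Since $G$ has no interior maximum with $y>0$, this point maximizes $G$ over $\Omega_t$, and $\nu=\bar\nabla G/|\bar\nabla G|$.

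The $(n-1)$-dimensional space of directions tangent to the factor $\Sph^{n-1}$ is therefore tangent to $M_t$. For a unit vector $e$ in this space,
\[
0\geq\nabla^2G(e,e)=\coth y-|\bar\nabla G|\,h(e,e).
\]
By the min-max principle, $\kappa_2\geq(2C_0\varepsilon)^{-1}$. Since $\kappa_1>0$, we have $F\geq f_0\kappa_2$. Thus, for almost every $t\leq t_1$,
\[
m'(t)\leq2\phi(t)-\Theta,\qquad\Theta=\Big(\frac{f_0}{2C_0\varepsilon}\Big)^\alpha.
\]
Integrating over $[0,t_1]$ and using \eqref{two}, we find
\[
(\Theta-3A)\,t_1\leq m(0)-\varepsilon+2\zeta.
\]
Fix $\varepsilon$ so small that $\Theta>3A$. The right-hand side tends to zero as $\zeta\to0$, so this inequality fails for small $\zeta$. Hence $T\leq t_1$. By Proposition \ref{LTE}, $\inf_{M\times[0,T)}\kappa_1=0$, which proves Theorem \ref{sharp}.

\end{document}
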